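\documentclass[11pt]{amsart}
\usepackage{a4wide, amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\one}{\mathbf 1}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}

\begin{document}
\title[Speed of convergence for Hamilton-Jacobi equations and systems]{The speed of large time convergence for Hamilton-Jacobi equations and weakly coupled systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodic solutions of strictly convex Hamilton-Jacobi equations, and of weakly coupled systems of such equations, converge to stationary profiles. The known rates require information on the minimizing dynamics. We determine when smoothness alone gives a rate. For a single equation with a smooth Tonelli Hamiltonian in dimension at most three, a solution exceeds its limit by at most $Ct^{-\alpha}$, where $\alpha>0$ is an absolute constant. In all other cases, namely for a single equation in dimension at least four and for systems in any dimension, this excess can decay arbitrarily slowly. The error on the other side has no rate in any dimension.
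\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the existing results}

Consider the system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\displaystyle\frac{\partial u_i}{\partial t}+H_i(x,Du_i)+\sum_{j=1}^m d_{ij}u_j=0 & \text{in }\T^N\times(0,\infty),\\[3mm]
u_i(\cdot,0)=u_{0i}\in C(\T^N),&
\end{array}\right.\qquad i=1,\dots,m.
\end{equation}
The $H_i$ are \emph{smooth Tonelli Hamiltonians}: they are $C^\infty$, superlinear in $p$, and $D^2_{pp}H_i>0$. The constant matrix $D=(d_{ij})$ satisfies
\begin{equation}\label{coup}
d_{ij}\le0\ \text{ for } i\ne j,\qquad \sum_j d_{ij}=0,\qquad D\text{ is irreducible}.
\end{equation}
For $m=1$ we take $D=0$, which gives the single equation
\begin{equation}\label{eq}
\frac{\partial u}{\partial t}+H(x,Du)=0\quad\text{in }\T^N\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}

The basic result on the large time behavior is that
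\begin{equation}\label{conv}
u_i(\cdot,t)+ct\to u_{\infty i}\quad\text{uniformly as }t\to\infty,
\end{equation}
where $c$ is the ergodic constant and $u_\infty$ solves $H_i(x,Du_{\infty i})+\sum_jd_{ij}u_{\infty j}=c$. For \eqref{eq} this is Fathi's theorem \cite{F98}; see \cite{NR,BS,DS} for other assumptions. For systems, the first results are in \cite{CLLN,MT12}. Strictly convex systems were then treated by Nguyen \cite{N} and Mitake-Tran \cite{MT14}. The version we use is \cite[Theorem 1.2]{CGMT}: \eqref{conv} holds under \eqref{coup} if the $H_i$ are $C^2$, uniformly convex in $p$, and $|D_xH_i|\le C(1+|p|^2)$.

These theorems do not say how fast the convergence is. The time derivative of a regularized solution is bounded by $Ct^{-1/4}$ in \cite{CGMT}, but this bound is not integrable. The rates we know of concern \eqref{eq} and prescribe the dynamics on the Aubry set. Iturriaga and S\'anchez-Morgado \cite{IS} proved exponential convergence when this set consists of finitely many hyperbolic equilibria. Wang and Yan obtained $O(1/t)$ for a model in which it is a quasi-periodic torus \cite{WY1}, and showed that a hyperbolic periodic orbit may allow nothing better \cite{WY2}. Chen and Zhu \cite{CZ} recently proved the rate $O(1/t)$ for hyperbolic periodic orbits.

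We ask what remains true with no dynamical assumption. The error has two parts,
\[
E^\pm(t)=\max_{i,x}\big(u_i(x,t)+ct-u_{\infty i}(x)\big)^\pm .
\]
There is no rate for $E^-$, for an elementary reason: a trajectory can rest for a very long time in a well which is almost, but not exactly, the deepest one (Proposition \ref{below}). So the question concerns $E^+$, which measures how long a controller needs in order to achieve the long run optimal cost. When $u_0\ge u_\infty$, for instance when $u_0$ is a stationary supersolution, $E^+$ is the whole error.

\subsection{Main results}

The following three theorems show that $E^+$ has a universal rate if and only if $m=1$ and $N\le3$.

\begin{thm}[Main result]\label{main}
There is an absolute constant $\alpha>0$ with the following property. Let $N\le3$ and let $H$ be a smooth Tonelli Hamiltonian. There is $C$, depending only on $H$, such that for every $u_0\in C(\T^N)$ the solution of \eqref{eq} satisfies
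\[
u(x,t)+ct\le u_\infty(x)+Ct^{-\alpha}\qquad\text{for all }x\in\T^N,\ t\ge1 .
\]
\end{thm}

From now on, $\omega:[0,\infty)\to(0,1]$ is any nonincreasing function tending to $0$.

\begin{thm}\label{four}
Let $N\ge4$. For every $\omega$, there are a smooth vector field $b$ and smooth functions $V,u_0$ on $\T^N$ such that the solution of \eqref{eq} with
\begin{equation}\label{model}
H(x,p)=\tfrac12|p|^2+b(x)\cdot p-V(x)
\end{equation}
satisfies $E^+(t)\ge\omega(t)$ for all large $t$.
\end{thm}

\begin{thm}\label{systems}
Let $m\ge2$, $N\ge1$, and let $D$ satisfy \eqref{coup}. For every $\omega$, there are smooth vector fields $b_i$ and smooth initial data such that the solution of \eqref{sys} with $H_i=\frac12|p|^2+b_i(x)\cdot p$ satisfies $E^+(t)\ge\omega(t)$ for all large $t$.
\end{thm}

Theorem \ref{main} rests on a bound for the duration of optimal curves. In dimension three, the volume count based on Mather's quadratic estimates \cite{M91,M93} is exactly critical. In \cite{M03,FFR} it leads to a qualitative statement, and our main task is to gain a power. Theorem \ref{four} uses a smooth flow which simulates a small copy of itself. Theorem \ref{systems} has a simpler cause, specific to random switching: the best strategy may be to wait for a rare sequence of switches.

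We do not compute the best $\alpha$, and we leave open the real-analytic case.

\subsection{Miscellaneous results}

\begin{prop}\label{below}
For all $m,N\ge1$, $D$ satisfying \eqref{coup}, and $\omega$, there is a smooth $V$ such that the solution of \eqref{sys} with $H_i=\frac12|p|^2-V(x)$ and $u_0=0$ satisfies $E^-(t)\ge\omega(t)$ for all large $t$.
\end{prop}

Examples of arbitrarily slow convergence in the vanishing discount problem were given by Ni \cite{Ni}.

Our estimates also have two consequences for the stationary equation. The Mather quotient is defined in Section \ref{prel}.

\begin{cor}\label{stat}
$(i)$ There is an absolute $\beta>0$ such that, under the assumptions of Theorem \ref{main}, every subsolution of $H(x,Dw)=c+\e$, $0<\e\le1$, is within $C\e^\beta$ of a subsolution of $H(x,Dw)=c$.

$(ii)$ For some smooth Hamiltonian \eqref{model} on $\T^4$, the Mather quotient contains a bi-Lipschitz copy of a circle.
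\end{cor}

Fathi, Figalli and Rifford \cite[Theorem 1.1]{FFR} proved that this quotient has zero length for smooth $H$ and $N\le3$. Part $(ii)$ shows that their bound on the dimension is optimal. Mather's examples \cite{M04} have finite smoothness.

\subsection{Organization of the paper}
Section \ref{prel} collects facts from weak KAM theory. Theorems \ref{main}, \ref{four} and \ref{systems} are proved in Sections \ref{smain}, \ref{sfour} and \ref{ssys}, which can be read independently. Section \ref{slast} contains the remaining proofs.

\smallskip
\noindent Notations: Solutions are understood in the viscosity sense. The letter $C$ denotes constants which may change from line to line. We write $\one=(1,\dots,1)$, and $|x-y|$ for the distance on $\T^N$.

\section{Some preliminary results}\label{prel}

Let $H$ be a smooth Tonelli Hamiltonian, normalized so that $c=0$, and let $L$ be its Lagrangian. The \emph{action} of a curve is the integral of $L$, and its \emph{$\e$-action} is the integral of $L+\e$. Its \emph{energy} is $L_v\cdot v-L$. Let $h_t(x,y)$ be the least action of a curve from $x$ to $y$ of duration $t$, and set
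\[
h=\liminf_{t\to\infty}h_t,\qquad \phi_\e=\inf_{t>0}(h_t+\e t),\qquad \mathcal A=\{x:h(x,x)=0\}.
\]
The \emph{Mather quotient} is the compact metric space obtained from the Aubry set $\mathcal A$ and the semidistance $h(x,y)+h(y,x)$. The following facts are classical, see \cite{F98,Fb,CI}.

\begin{prop}\label{kam}
$(i)$ Closed curves have nonnegative action. The functions $h_t$, $t\ge1$, are equi-Lipschitz and converge uniformly to $h$. Both $h$ and $\phi_\e$ satisfy the triangle inequality.

$(ii)$ $u(y,t)=\min_x\{u_0(x)+h_t(x,y)\}$ and $u_\infty(y)=\min_x\{u_0(x)+h(x,y)\}$.

$(iii)$ $h(x,y)=\min_{z\in\mathcal A}\{\phi_0(x,z)+\phi_0(z,y)\}$. From each $z\in\mathcal A$ starts an extremal $(z_t)$ of energy $0$ whose action on $[0,t]$ is $-\phi_0(z_t,z)$.

$(iv)$ For $\e>0$ and $x\ne y$, the infimum $\phi_\e(x,y)$ is attained by an extremal of energy $\e$.
\end{prop}

We call the curves in $(iv)$ \emph{$\e$-geodesics}. For $x=y$ we use the curve of duration $0$.

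\section{Proof of the main result, Theorem \ref{main}}\label{smain}

By adding variables and their kinetic energy to $H$, we may assume that $N=3$. We also assume $c=0$. In this section $C$ depends only on $H$.

\subsection{Formal proof}

We want to show that an $\e$-geodesic has duration $T\le C\e^{\beta-1}$. Two of its points which are a time $W$ apart are at distance at least of order $\rho=\sqrt{\e W}$, since otherwise a shortcut would pay. The $\rho$-neighborhoods of the successive pieces of duration $W$ are thus essentially disjoint. If the speed is not small, each has volume at least of order $\rho^2$. This gives only $T\le C/\e$.

Suppose that this bound is nearly attained. Then a typical piece lies in a few tubes of width $\rho$, so many strands of the curve run through one tube. Follow them until some transversal Jacobi field has become large. The cost of exchanging the ends of two strands is then given by a $2\times2$ matrix which is almost of rank one. As each exchange must be expensive, the strands are separated by a single linear form. There is not enough room for this.

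\subsection{Proof of the main result}

The key estimate is the following.

\begin{thm}\label{dur}
There is an absolute $\beta\in(0,1]$ such that, for $0<\e\le1$, the duration $T$ of any $\e$-geodesic satisfies $\e T\le C\e^\beta$.
\end{thm}

We deduce Theorem \ref{main} from it, and prove it afterwards.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1.} Using an $\e/2$-geodesic as a competitor gives $\phi_\e\le\phi_{\e/2}+C\e^\beta$. Since $\phi_\e\downarrow\phi_0$ as $\e\downarrow0$, summation yields
\begin{equation}\label{holder}
\phi_\e\le\phi_0+C\e^\beta .
\end{equation}

\emph{Step 2.} Fix $x,y$, and let $z$ attain the minimum in Proposition \ref{kam} $(iii)$. Let $t$ be large and $\e=t^{-1/3}$. Join $x$ to $z$, and $z_t$ to $y$, by $\e$-geodesics. Their total duration is $T'\le C/\e$. Between them, run through $(z_s)_{0\le s\le t}$ with the speed multiplied by $\lambda=t/(t-T')$. The action of this middle part is $\int_0^t\lambda^{-1}L(z_s,\lambda\dot z_s)\,ds$. Its derivative at $\lambda=1$ vanishes because the energy is $0$. Hence it is at most $-\phi_0(z_t,z)+Ct(\lambda-1)^2$. By \eqref{holder} and the triangle inequality,
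\[
h_t(x,y)\le\phi_0(x,z)-\phi_0(z_t,z)+\phi_0(z_t,y)+C\e^\beta+\frac{C}{\e^2t}\le h(x,y)+Ct^{-\beta/3}.
\]
Enlarging $C$ extends this to all $t\ge1$. Proposition \ref{kam} $(ii)$ gives the result with $\alpha=\beta/3$.
\end{proof}

\subsection{Proof of Theorem \ref{dur}}

We need a quantitative form of Green's argument \cite{G} on the growth of Jacobi fields. It is proved in Section \ref{sjac}.

\begin{lem}\label{jac}
Consider on $[-1,\Lambda^5]$ the system
\[
\dot\xi=\mathsf A\xi+\mathsf M\pi,\qquad \dot\pi=\mathsf B\xi-\mathsf A^T\pi,\qquad \xi,\pi\in\R^2,
\]
with continuous coefficients of norm at most $K_1\ge2$, where $\mathsf B,\mathsf M$ are symmetric and $\mathsf M\ge1/K_1$. Assume that $\xi$ vanishes at most once along any nonzero solution. Let $(Y,\Pi)$ be the matrix solution with $Y(0)=0$, $\Pi(0)=I$. There is an absolute $a_0$ such that, if $\Lambda\ge K_1^{a_0}$, then for some $\ell\in(0,\Lambda^5]$,
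\[
\|Y(\ell)\|\ge\Lambda^2,\qquad \|Y(\ell)^{-1}\|\le K_1^{a_0},
\]
and the propagator between any two times of $[0,\ell]$ has norm at most $\Lambda^5$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{dur}]
Let $(\g_s)_{0\le s\le T}$ be an $\e$-geodesic. Its energy is at most $1$, so each of its derivatives is bounded by a constant.

\smallskip
\emph{Step 1. Separation.} We claim that for $s,s'\in[1,T-1]$,
\begin{align}
|\dot\g_s-\dot\g_{s'}|&\le C|\g_s-\g_{s'}|,\label{graph}\\
\e|s-s'|&\le C|\g_s-\g_{s'}|^2\qquad\text{if }|s-s'|\ge1.\label{sep}
\end{align}
Let $w=\phi_\e(\g_0,\cdot)$ and $p_s=L_v(\g_s,\dot\g_s)$. The increment of $w$ along a curve is at most its $\e$-action, with equality along $\g$. Deforming $\g$ linearly on $[s-1,s]$, and then on $[s,s+1]$, we obtain
\begin{equation}\label{quad}
|w(\g_s+y)-w(\g_s)-p_s\cdot y|\le C|y|^2\qquad\text{for }|y|\le2 .
\end{equation}
Let $d=|\g_s-\g_{s'}|$. Comparing \eqref{quad} for $s$ and for $s'$ on the ball of center $\g_{s'}$ and radius $d$ gives $|p_s-p_{s'}|\le Cd$, hence \eqref{graph}. If $s'\ge s+1$, deform $\g|_{[s,s']}$ linearly on $[s'-1,s']$ so that it ends at $\g_s$. By \eqref{quad} at $s'$, this closed curve has $\e$-action at most $Cd^2$. Its action is nonnegative, and \eqref{sep} follows. In particular $\e T\le C$.

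\smallskip
\emph{Step 2. Slow times.} We claim that for $0<\lambda\le1$,
\begin{equation}\label{slow}
\{s:|\dot\g_s|\le\lambda\}\ \text{ is covered by $C\lambda^{-3/4}$ intervals of total length at most }C\lambda^{1/2}/\e .
\end{equation}
We follow the method of Yomdin's quantitative Sard theorem; compare \cite[Theorem 1.2]{FFR}. Let $G=L(\cdot,0)+\e$. Since the energy is $\e$, we have $G(\g_s)\le C|\dot\g_s|^2$. Divide $\T^3$ into cubes of side comparable to $\lambda^{1/4}$. On each cube, $G$ differs from a polynomial $\tilde G$ of degree at most $7$ by at most $C\lambda^2$. So the slow points of the cube lie in a set $\{\tilde G\le C\lambda^2\}$, on which $G\le C'\lambda^2$. A polynomial sublevel set of bounded degree in a cube has a bounded number of components, and any two points of a component are joined within it by a path of length at most a constant times the side \cite[Chapter 4]{YC}.

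Suppose that $s<s'$ and that $\g_s,\g_{s'}$ lie in one component. Run through such a path at speed $\lambda$, forth and back. Since $L(x,v)+L(x,-v)\le2L(x,0)+C|v|^2$ for $|v|\le1$, the total $\e$-action is at most $C\lambda^{5/4}$. Replacing the forward half by $\g|_{[s,s']}$ does not increase it. The resulting curve is closed, so $\e(s'-s)\le C\lambda^{5/4}$. There are at most $C\lambda^{-3/4}$ components in all, which proves \eqref{slow}.

\smallskip
\emph{Step 3. Parameters.} We will find an absolute integer $a_2$ such that
\begin{equation}\label{absurd}
\e\le K^{-a_2}\quad\text{and}\quad \e T\ge1/K
\end{equation}
is impossible for every integer $K$ larger than some $K_0(H)$. Taking $K=\lfloor\e^{-1/a_2}\rfloor$ for small $\e$ then proves the theorem with $\beta=1/a_2$.

Assume \eqref{absurd} and set
\[
\lambda=K^{-4},\qquad\Lambda=K^{a_1},\qquad W=\Lambda^7,\qquad\rho=\sqrt{\e W}.
\]
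In the expressions $K^{O(1)}$ and $\Lambda^{O(1)}$ below, the exponent is absolute and does not depend on $a_1,a_2$. We first choose the integer $a_1$ so that $\Lambda^{1/3}$ exceeds every $K^{O(1)}$ which occurs. We then choose $a_2$ so that every quantity $\Lambda^{O(1)}\rho$ which occurs is at most $\Lambda^{-2}$. Constants $C$ are absorbed by taking $K_0$ large.

\smallskip
\emph{Step 4. A long piece of $\g$ lies in a few tubes.} Take at least $T/(2W)\ge K^4$ consecutive intervals of length $W$ in $[3,T-3]$. By \eqref{slow}, at most $CT/(KW)+CK^3$ of them contain a slow time. This is less than half of them. By \eqref{sep}, no point belongs to the $\rho$-neighborhoods of more than $C$ of their images. So for one of these intervals $I$, we have $|\dot\g|\ge\lambda$ on $I$, and the $\rho$-neighborhood of $\g(I)$ has volume at most $CW/T\le CK\rho^2$.

Divide $I$ into intervals of length $K^{-5}$. On each one, $\dot\g$ varies by at most $C\lambda/K$. The corresponding arc is therefore almost straight, and its $\rho$-neighborhood has volume at least $K^{-9}\rho^2/C$. Choose a maximal family of these arcs with disjoint $\rho$-neighborhoods. It has $n\le K^{11}$ members. Let $J_1,\dots,J_n$ be their time intervals, tripled about their centers. Maximality, \eqref{graph} and Gronwall's lemma show that
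\begin{equation}\label{tubes}
\text{every point of $\g(I)$ is within $C\rho$ of some $\g(J_i)$.}
\end{equation}

Consider the times $\min I+k\Lambda^6$, $1\le k<\Lambda$. At least $(\Lambda-1)/n$ of them correspond to the same $i$ in \eqref{tubes}. Shifting each of these by at most $1$, we obtain times $s_k$ for which the pairs $(\g_{s_k},\dot\g_{s_k})$ are within $C\rho$ of each other. We call the arcs of $\g$ starting at these times \emph{strands}. Let $r$ be one of the $s_k$.

\smallskip
\emph{Step 5. Transversal coordinates.} We eliminate the time parametrization by Maupertuis' principle. Let
\[
F(x,v)=\min_{\nu>0}\nu\big(L(x,v/\nu)+\e\big).
\]
At $(\g_s,\dot\g_s)$, $s\in I$, the minimum is attained at $\nu=1$, where the second derivative in $\nu$ is at least $\lambda^2/C$. By the implicit function theorem, $F$ and the minimizing $\nu$ are smooth within distance $K^{-O(1)}$ of these points, and their derivatives up to order four are bounded by $K^{O(1)}$. At $(\g_s,\dot\g_s)$ we also have
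\[
F_{vv}(y,y)=\min_{\mu\in\R}L_{vv}(y-\mu\dot\g_s,y-\mu\dot\g_s)\ge|y|^2/C\qquad\text{for }y\perp\dot\g_s .
\]
The integral of $F$ along a curve is the least $\e$-action of its reparametrizations.

Let $R(t):\R^2\to\dot\g_{r+t}^\perp$, $-2\le t\le\Lambda^5+1$, be a parallel orthonormal frame. Its first derivatives are bounded by $K^{O(1)}$. For curves $\g_{r+t}+R(t)y(t)$, the integral of $F$ takes the form $\int\mathcal L(t,y,\dot y)\,dt$. The Lagrangian $\mathcal L$ has bounds of the same type as $F$, and $\mathcal L_{\dot y\dot y}(t,0,0)\ge1/C$. The curve $y=0$ is minimizing, so it has no conjugate points in $[-1,\Lambda^5]$. Lemma \ref{jac} applies to its Jacobi equation with $K_1=K^{O(1)}$, and provides $\ell$ and $Y$.

As long as a strand stays $C^1$-close to the reference curve, it is a reparametrization of an extremal $y_k(t)$ of $\mathcal L$, and its own time runs at a speed between $1/2$ and $2$ relative to $t$. It crosses the plane $t=0$ within time $C\rho/\lambda$ of $s_k$, so $|y_k(0)|+|\dot y_k(0)|\le K^{O(1)}\rho$. The Euler-Lagrange equation differs from the Jacobi equation by $K^{O(1)}O(|y|^2+|\dot y|^2)$. The bound on the propagator, Duhamel's formula and a continuity argument give
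\begin{equation}\label{close}
|y_k|+|\dot y_k|\le\Lambda^{O(1)}\rho\qquad\text{on }[0,\ell].
\end{equation}

The points where the strands reach the plane $t=\ell$ belong to $\g(I)$. By \eqref{tubes}, at least $(\Lambda-1)/n^2$ of them are within $C\rho$ of one arc $\g(J_i)$. We keep only these strands. By \eqref{graph} and \eqref{close}, the velocity along $\g(J_i)$ is within $C\lambda/K$ of $\dot\g_{r+\ell}$. Thus the arc is almost orthogonal to the plane, and the points in question are within $C\rho$ of each other. Hence any two of the remaining strands satisfy
\begin{equation}\label{ends}
|\xi(0)|+|\xi(\ell)|\le K^{O(1)}\rho,\qquad\text{where }\xi=y_{k'}-y_k .
\end{equation}

\smallskip
\emph{Step 6. Exchanging two strands.} Let $k<k'$ and $\zeta(t)=Y(t)Y(\ell)^{-1}\xi(\ell)$. Replace $y_k$ by $y_k+\zeta$, and $y_{k'}$ by $y_{k'}-\zeta$, both optimally parametrized. This exchanges the ends of the two strands. It turns $\g$ into a curve from $\g_0$ to $\g_T$ together with a closed curve of duration at least $\Lambda^6/2$. The first has $\e$-action at least that of $\g$. The second has $\e$-action at least $\e\Lambda^6/2=\rho^2/(2\Lambda)$. So the exchange increases the total $\e$-action by at least $\rho^2/(2\Lambda)$.

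We now expand the four integrals of $\mathcal L$ about $y=0$. The terms of order zero and one cancel. By \eqref{close} and Lemma \ref{jac}, the remainder is at most $\Lambda^{O(1)}\rho^3$. If $\mathcal I$ is the bilinear form of the second variation, the terms of order two add up to $\mathcal I(\zeta,\zeta-\xi)$. Since $\zeta$ is a Jacobi field with initial momentum $Y(\ell)^{-1}\xi(\ell)$, an integration by parts gives
\[
\mathcal I(\zeta,\zeta-\xi)=\xi(0)\cdot Y(\ell)^{-1}\xi(\ell).
\]
The matrix $Y(\ell)^{-1}$ is $2\times2$, and its smaller singular value is at most $\Lambda^{-2}$. Let $\mu\le K^{O(1)}$ be the larger one, with unit singular vectors $e,e'$. By \eqref{ends},
\[
\frac{\rho^2}{2\Lambda}\le\mu\,(e\cdot\xi(0))(e'\cdot\xi(\ell))+\frac{K^{O(1)}\rho^2}{\Lambda^2}+\Lambda^{O(1)}\rho^3 .
\]
The last two terms add up to at most $\rho^2/(4\Lambda)$. Therefore
\[
|e\cdot\xi(0)+e'\cdot\xi(\ell)|\ge\rho/\sqrt{\mu\Lambda}.
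\]
So the numbers $e\cdot y_k(0)+e'\cdot y_k(\ell)$ are $\rho/\sqrt{\mu\Lambda}$ apart. By \eqref{ends}, they lie in an interval of length $K^{O(1)}\rho$. It follows that $(\Lambda-1)K^{-22}\le K^{O(1)}\sqrt\Lambda$, which contradicts the choice of $a_1$.
\end{proof}

\subsection{Proof of Lemma \ref{jac}}\label{sjac}

\begin{proof}
\emph{Step 1.} Let $t_0=K_1^{-20}$. Every solution satisfies
\[
\xi(t+t_0)=\Big(\int_t^{t+t_0}\mathsf M\Big)\pi(t)+O\big(|\xi(t)|+K_1^2t_0^2|\pi(t)|\big),
\]
and the integral is at least $t_0/K_1$. Hence
\begin{equation}\label{mom}
|\xi|+|\pi|\le K_1^{O(1)}\big(|\xi(t)|+|\xi(t+t_0)|\big)\qquad\text{on }[t,t+t_0].
\end{equation}
Let $(Z,\Pi')$ be the matrix solution with $Z(-t_0)=0$ and $Z(0)=I$. Both $Y$ and $Z$ are invertible for $t>0$. Conservation of Wronskians shows that $Y^T\Pi$ and $Z^T\Pi'$ are symmetric and that $\Pi^TZ-Y^T\Pi'=I$. Consequently $S=Y^{-1}Z$ satisfies
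\[
S(t)^{-1}=\int_0^tZ^{-1}\mathsf MZ^{-T},\qquad \dot S=-Y^{-1}\mathsf MY^{-T}.
\]
So $S$ is positive and decreasing. By \eqref{mom}, $\|S(t_0)\|\le K_1^{O(1)}$. Taking traces, we get
\begin{equation}\label{int}
\int_{t_0}^{\Lambda^5}\|Y^{-1}\|^2\,dt\le K_1^{O(1)}.
\end{equation}

\emph{Step 2.} For $a_0$ large, \eqref{int} shows that $\|Y\|$ reaches $2\Lambda^2$. Let $\ell_1\ge2t_0$ be the first time when it does. The identity $Z=YS$ and \eqref{mom} bound $Y,Z,\Pi,\Pi'$ by $K_1^{O(1)}\Lambda^2$ on $[0,\ell_1]$. The same bound then holds for the fundamental matrix, and for its inverse since it is symplectic. This gives the bound on the propagator. It also bounds $\dot Y$, so that $\|Y\|\ge\Lambda^2$ on an interval of length $K_1^{-O(1)}$ ending at $\ell_1$. By \eqref{int}, this interval contains a time $\ell$ with $\|Y(\ell)^{-1}\|\le K_1^{O(1)}$.
\end{proof}

\section{Proof of Theorem \ref{four}}\label{sfour}

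It is enough to treat $N=4$, since the data can be taken independent of the other variables. The Lagrangian of \eqref{model} is $L=\frac12|v-b|^2+V$. We first state the key result.

\begin{prop}\label{circle}
Let $1\ge\kappa_1\ge\kappa_2\ge\dots>0$ have limit $\kappa_\infty$. There are smooth $b$ and $V\ge0$ on $\T^4$, a dense set $\mathcal W\subset\R/\Z$ containing $0$ and $\frac12$, and a map $X:\mathcal W\to\T^4$ with $X(0)=0$, such that $c=0$ and the following holds. If $w,w'\in\mathcal W$ are at distance $d>0$, then
\begin{align}
h(X(w),X(w'))&\le5\kappa_\infty d,\label{up}\\
h_t(X(w),X(w'))&\ge C^{-1}\kappa_{n(d)+\lceil t\rceil}\,d\qquad\text{for }t\ge1.\label{low}
\end{align}
The integer $n(d)$ depends only on $d$, and $C$ does not depend on $w,w',t$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{four}]
Choose $\kappa_n\to0$ such that $\kappa_{n(1/2)+\lceil t\rceil}\ge\sqrt{\omega(t)}$ for $t\ge1$. Let $u_0=\sum_i\sin^2(\pi x_i)$ and $x_*=X(\frac12)$. By \eqref{up}, $u_\infty(x_*)=0$.

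The square root of a smooth nonnegative periodic function is Lipschitz. Hence $L(x+\xi,v+\xi')\le2L(x,v)+C(|\xi|^2+|\xi'|^2)$. Deforming a curve linearly during its first unit of time, we obtain
\[
h_t(0,x_*)\le2h_t(x,x_*)+Cu_0(x)\qquad\text{for all }x\in\T^4,\ t\ge1.
\]
By \eqref{low}, $u(x_*,t)\ge C^{-1}\sqrt{\omega(t)}$, which exceeds $\omega(t)$ for large $t$.
\end{proof}

The rest of the section proves Proposition \ref{circle}. As in the examples of Whitney \cite{W} and Mather \cite{M04}, we use nested cells, numbered in a linear order, and make it expensive to advance in this order. The potential must then detect very small scales. A smooth function can do so only if the flow magnifies these scales for it.

Our cells are much thinner in $x_1,x_2$ than in $x_3$. A displacement in $x_1,x_2$ of the size of a cell, depending only on $x_3$, is therefore small in every $C^l$ norm. The flow turns the content of each cell so that each coordinate takes the place of $x_3$ in turn. In this way tiny displacements perform arbitrary shears inside the cell, and these shears do the same job for the next generation. This use of self-simulation is inspired by G\'acs \cite{Ga}, and the nested periodic structure by Anosov and Katok \cite{AK}.

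\subsection{The construction}

We use the sup norm on $\R^3$. A \emph{shear of type $i$} is a map $x\mapsto x+v(x_i)$ with $v_i=0$.

\smallskip
\emph{Step 1. Slots.} Consider the five linear forms $x_1$, $x_2$, $x_3$, $x_3-x_1$, $x_3-x_2$. To each we attach a matrix of $SL_3(\Z)$ having it as third row: a cyclic permutation matrix for the first three (the identity for $x_3$), and an elementary matrix $I-E_{3i}$ for the last two. Choose $r\ge1$ such that every quotient $R'R^{-1}$ of two of them is a product of at most $r$ elementary matrices $I\pm E_{ii'}$.

Let $P=3r+22$. To each \emph{slot} $k\in\Z/P\Z$ we attach a form $\ell_k$, with matrix $R_k$, as follows.
\begin{itemize}
\item Slot $0$ has the form $x_3$.
\item Slots $1$ to $14$ have the forms $x_i$ with $i=1,2,3,2,1,\ 1,3,2,1,\ 1,2,3,2,1$.
\item The next $3r$ slots have $x_1,x_2,x_3$, repeated $r$ times.
\item The next two slots have $x_1,x_2$.
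\item The last five slots, called \emph{tests}, have the five forms.
\end{itemize}
Set $A=400P$, $\delta=2^{-r}/(200A)$, and $c_j=400j$ for $0\le j<P$, extended periodically. Let $\sigma_k(x)=\operatorname{sign}x_3$ if $k\equiv7$ and $|x_3|\ge2A$, and $\sigma_k(x)=0$ otherwise. Define
\[
\B_k=\{y:|R_ky|\le10A,\ \text{and }|y_3|\notin(A,3A)\text{ if }k\equiv7\},\qquad
\B_k^+=\{y:\operatorname{dist}(R_ky,R_k\B_k)\le1\}.
\]

\smallskip
\emph{Step 2. Cells.} For $n\ge1$, let
\[
q_n=4^n,\quad \Delta_n=\operatorname{diag}(q_n,q_n,2n)^{-1},\quad B_n=2nq_n^2,\quad M_n=B_1\cdots B_{n-1},\quad\lambda_n=\kappa_n/M_n .
\]
The set of \emph{digits} is $\D_n=\{0,\dots,q_n-1\}^2\times\{0,\dots,2n-1\}$. It is numbered from $0$ to $B_n-1$ by $\nu(a)=a_1+q_na_2+q_n^2a_3$. The point with \emph{phase} $j$, digit $a$ and inner position $y$ is
\[
W_{n,j}(a,y)=c_j\one+\Delta_n(a+\delta R_jy).
\]
If $y\in\B_j^+$, then $\delta|R_jy|<1/8$, so the point determines $j$ modulo $P$, $a$ and $y$. We call such points \emph{admissible}. Let $Z_{n,j}=W_{n,j}(\D_n\times\B_j)$ and $Z_n=\bigcup_jZ_{n,j}$. Each $Z_{n,j}$ is a product of three subsets of $[c_j-1,c_j+1]$. We also use the norm $\|x\|_n=|\Delta_n^{-1}x|/\delta\le q_n|x|/\delta$.

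We are going to define smooth maps $S_{n,k}(x)=x+v_{n,k}(\ell_kx)$ and smooth functions $U_{n,k}:\R\to[0,\infty)$. In slot $7$ and in the tests, $v_{n,k}=0$. In the other slots, $S_{n,k}$ is a shear.

\smallskip
\emph{Step 3. The shears for $k\not\equiv0$.} We prescribe $v_{n,k}$ separately on each interval $[c_j-100,c_j+100]$, that is, in each phase, and cut it off outside the intervals $(c_j-200,c_j+200)$.

\emph{3.1. Counting.} Slots $1$ to $14$ act only in phase $7$. Put the origin at $c_7\one$, and let $x=\Delta_n(a+\delta y)$ with $\operatorname{dist}(y,\B_7)\le2$. Let $s=\sigma_7(y)$, and define $a'\in\D_n$ and $s'\in\{-1,0,1\}$ by
\begin{equation}\label{carry}
\nu(a)+s=\nu(a')+B_ns'.
\end{equation}
We want to replace $a$ by $a'$. Let $\tau\in\{0,\dots,8\}$ encode $s$ and, if $s\ne0$, the number of carries ($0$ to $3$) in this operation. Then $\tau$ determines $s'$ and $f=\Delta_n(a'-a)$. In turn, $\tau$ is determined by $s$ and by which components of $a$ are minimal or maximal. It is also determined by $s$ and the same information on $a'$.

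Let $\chi$ be smooth, $10$-periodic, and equal on $(a_1+[-\frac14,\frac14])/q_n$ to $0$, $1$ or $2$ according as $a_1$ is minimal, maximal or neither. The number $x_3+10\chi(x_1)+30\chi(x_2)$ determines $\tau$, and its values for different $\tau$ are at least $\delta/q_n$ apart. So $\tau$ is a smooth function $\Theta$ of this number. In slots $1$ to $5$, we add $10\chi(x_1)$ to $x_3$, add $30\chi(x_2)$ to $x_3$, add $10\Theta(x_3)$ to $x_1$, and undo the first two operations. The net effect is to add $10\tau$ to $x_1$.

Slot $6$ reads $\tau$ from $x_1$ and adds $(0,f_2+10\tau,f_3+4As')$. Slot $8$ reads $\tau$ from $x_2$ and adds $(f_1,0,-4As')$. Slot $9$ reads $\tau$ from $x_1$ and subtracts $10\tau$ from $x_2$. The point is now $x+f+(10\tau,0,0)$. Slots $10$ to $14$ remove $10\tau$ from $x_1$ by the method of slots $1$ to $5$, with $\tau$ computed from $a'$ and $s$.

\emph{3.2. Turning.} Let $\psi$ be smooth and $1$-periodic, with $\psi(s)=s$ for $|s|\le\frac14$ and $|\psi|\le1$. In the coordinates $\Delta_n^{-1}(x-c_j\one)$, add $\pm\psi$ of coordinate $i'$ to coordinate $i$. This shear sends $a+\delta y'$ to $a+\delta(I\pm E_{ii'})y'$ when $\delta|y'|\le\frac14$. In phase $j$, we place at most $r$ such shears in the next $3r$ slots, so that $y'$ is multiplied by $R_{j+1}R_j^{-1}$.

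\emph{3.3. Changing the phase.} The next slot reads $j$ from $x_1$ and adds $c_{j+1}-c_j$ to $x_2$ and $x_3$. The one after it reads $j+1$ from $x_2$ and adds $c_{j+1}-c_j$ to $x_1$.

All these $v_{n,k}$ are supported in $(-A,A)$, and can be chosen with $|v_{n,k}|\le5A$ and $\|v_{n,k}\|_{C^l}\le C_lq_n^l$.

\smallskip
\emph{Step 4. The tests.} For a test $k$, choose $U_{n,k}$ supported in $[-13A,13A]$, with values in $[0,\lambda_n]$ and $\|U_{n,k}\|_{C^l}\le C_l\lambda_nq_n^l$. We require that it vanish on $\ell_k(Z_n)$, and that it equal $\lambda_n$ at the points of $[-12A,12A]$ whose distance to $\ell_k(Z_n)$ is at least $\delta/(2q_n)$. For the other $k\not\equiv0$, let $U_{n,k}=0$.

\smallskip
\emph{Step 5. Slot $0$.} For $g$ supported in $[-13A,13A]$, set
\[
\mathcal P_{n,j}g(s)=\sum_{a_3=0}^{2n-1}g\Big(\frac{2n(s-c_j)-a_3}{\delta}\Big).
\]
The terms have disjoint supports, contained in $[c_j-1,c_j+1]$. We define $v_{n,0}$ and $U_{n,0}$ by
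\begin{equation}\label{rec}
v_{n,0}=\frac{\delta}{q_n}\sum_{j=0}^{P-1}R_j\mathcal P_{n,j}v_{n+1,j},\qquad U_{n,0}=\sum_{j=0}^{P-1}\mathcal P_{n,j}U_{n+1,j}.
\end{equation}
More precisely, repeated substitution in the terms $j=0$ turns \eqref{rec} into series indexed by the levels $n'>n$. For fixed $n$, the term of level $n'$ has size at most $C/(q_n\cdots q_{n'-1})$ or $1/M_{n'}$, and both are $O(e^{-n'^2/2})$. Each derivative costs a factor of order at most $q_{n'}(2/\delta)^{n'}n'!=e^{O(n'\log n')}$. So the series converge in every $C^l$, and their sums satisfy \eqref{rec}. Induction on the partial sums gives $|v_{n,0}|\le1$ and shows that the third component of $v_{n,0}$ vanishes. Thus $S_{n,0}$ is a shear of type $3$.

\smallskip
The next lemma says that $P$ steps of level $n$ perform one step of level $n+1$.

\begin{lem}\label{sim}
Let $y\in\B_j^+$, $a\in\D_n$, and define $a',s'$ by \eqref{carry} with $s=\sigma_j(y)$. Let $z_0=W_{n,j}(a,y)$ and $z_{k+1}=S_{n,k}z_k$. Then

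$(i)$ $z_P=W_{n,j+1}(a',S_{n+1,j}y)$ and $U_{n,0}(\ell_0z_0)=U_{n+1,j}(\ell_jy)$;

$(ii)$ $|z_k|\le5A$ for $0\le k\le P$, and the third coordinate of $z_7$ is within $A$ of $4As'$;

$(iii)$ if $1\le k<P$ and $\|z-z_k\|_n\le1$, then $\|S_{n,k}z-z_{k+1}\|_n\le2\|z-z_k\|_n$.
\end{lem}

\begin{proof}
The third coordinate of $z_0$ is $c_j+(a_3+\delta\ell_jy)/(2n)$. At this point, $\mathcal P_{n,j}g$ equals $g(\ell_jy)$ and the other $\mathcal P_{n,j'}g$ vanish. So \eqref{rec} gives the identity for $U$, and $z_1=W_{n,j}(a,S_{n+1,j}y)$. Since $S_{n+1,7}$ is the identity, Step 3.1 then replaces $a$ by $a'$. Step 3.2 replaces $R_j$ by $R_{j+1}$, because $\delta|y'|\le2^r\cdot16A\delta<1/8$ throughout. Step 3.3 replaces $c_j$ by $c_{j+1}$. This proves $(i)$ and $(ii)$. On the ball in $(iii)$, each $S_{n,k}$ is either a translation or, in the coordinates $\Delta_n^{-1}x$, an affine map with an elementary matrix.
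\end{proof}

\subsection{The cost of a chain}

An \emph{$n$-chain} is a sequence $\mathbf z=(z_k)_{k_0\le k\le k_1}$ in $\R^3$ with $|\ell_kz_k|\le12A$. Its \emph{cost} and its \emph{shift} are
\[
J_n(\mathbf z)=\sum_{k_0\le k<k_1}\Big(\mu_n|z_{k+1}-S_{n,k}z_k|^2+U_{n,k}(\ell_kz_k)\Big),\qquad
\Sigma(\mathbf z)=\sum_{k_0\le k<k_1}\sigma_k(z_k),
\]
where $\mu_1=1$, $\mu_{n+1}=\mu_n\eta^2/q_n^2$ and $\eta=2^{-P-1}\delta$. We have
\[
M_n\mu_{n+1}=(\eta^2/16)^n\,2^{n-1}(n-1)!\longrightarrow\infty .
\]
The factorial comes from the digits $a_3$, and it is what makes dimension four sufficient. Fix $c_*\in(0,1]$ with $c_*\le M_n\mu_{n+1}$ for all $n$.

A \emph{block} is the part of a chain between two consecutive multiples of $P$. It is \emph{good} if its cost is less than $c_*\lambda_n$. Since $c_*\lambda_n\le\mu_{n+1}$, the largest error $e=\max|z_{k+1}-S_{n,k}z_k|$ in a good block satisfies $e\le\eta/q_n$.

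\begin{lem}\label{ren}
$(i)$ The last point of a good block is admissible.

$(ii)$ Let the $n$-chain $\mathbf z$ consist of $t$ good blocks and start at an admissible point $W_{n,j}(a,y)$. Then the endpoints of its blocks are $W_{n,k}(a^{(k)},y_k)$, $j\le k\le j+t$, where $\mathbf y=(y_k)$ is an $(n+1)$-chain with
\begin{equation}\label{shift}
J_{n+1}(\mathbf y)\le J_n(\mathbf z),\qquad \nu(a)+\Sigma(\mathbf y)=\nu(a^{(j+t)})+B_n\Sigma(\mathbf z).
\end{equation}

$(iii)$ Every $n$-chain with fewer than $P^l$ steps satisfies
\[
|\Sigma(\mathbf z)|\le8+\frac{8M_n}{c_*\kappa_{n+l}}J_n(\mathbf z).
\]
\end{lem}

\begin{proof}
$(i)$ Let $z$ be the last point. In each test, $U_{n,k}(\ell_kz_k)<\lambda_n$ and $|z-z_k|\le5e\le\delta/(2q_n)$. Hence $\ell_kz$ is within $\delta/q_n$ of $\ell_k(Z_n)$ for all five forms. By the first three, each coordinate of $z$ is within $\delta/q_n$ of the corresponding factor of some $Z_{n,j}$. By the last two, $j$ is the same for the three coordinates. So $\operatorname{dist}(z,Z_{n,j})\le\delta/q_n$, and $z$ is admissible.

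$(ii)$ It suffices to treat one block, with indices $0,\dots,P$. Let $d_k$ be the distance in $\|\cdot\|_n$ between $z_k$ and the exact orbit of Lemma \ref{sim}. Then $d_1\le q_ne/\delta$, and Lemma \ref{sim} $(iii)$ gives inductively $d_{k+1}\le2d_k+q_ne/\delta$. Thus $d_k\le2^Pq_ne/\delta\le1/2$. By Lemma \ref{sim} $(ii)$, the shift of the block is $s'$. By part $(i)$ and Lemma \ref{sim} $(i)$, $z_P=W_{n,j+1}(a',y')$ with $y'\in\B^+_{j+1}$ and
\[
|y'-S_{n+1,j}y|\le2d_P\le q_ne/\eta .
\]
So $\mu_{n+1}|y'-S_{n+1,j}y|^2\le\mu_ne^2$. Together with \eqref{carry} and the identity for $U$, this proves \eqref{shift}.

$(iii)$ We use induction on $l$, for all $n$ at once. The case $l=0$ is trivial. Let $g$ be the number of bad blocks. Each block, and each of the two incomplete blocks at the ends, has shift at most $1$ in absolute value. The good blocks form at most $g+1$ runs. Remove the first block of a run of cost $J$. By $(i)$ and $(ii)$, the rest gives an $(n+1)$-chain with fewer than $P^{l-1}$ steps. So the shift of the run is, in absolute value, at most
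\[
2+\frac1{B_n}\Big(8+\frac{8M_{n+1}}{c_*\kappa_{n+l}}J\Big)\le3+\frac{8M_n}{c_*\kappa_{n+l}}J .
\]
The constant terms add up to at most $2+g+3(g+1)\le8+8g$. Finally, $g$ is at most $M_n/(c_*\kappa_{n+l})$ times the cost of the bad blocks.
\end{proof}

\subsection{Proof of Proposition \ref{circle}}

\begin{proof}
\emph{Step 1. The Hamiltonian.} By dilating the coordinates, identify $\T^4$ with $(\R/30A\Z)^3\times\R/P\Z$, with points $(x,\theta)$, $|x|\le15A$. The kinetic term of $L$ is then given by a fixed Euclidean norm, whose choice does not matter below. Choose smooth functions as follows:
\begin{itemize}
\item $\zeta\ge0$ is supported in $(\frac14,\frac34)$ and has integral $1$;
\item $\zeta_0$ takes values in $[0,1]$, is supported in $(-\frac14,\frac14)$, and equals $1$ on $[-\frac18,\frac18]$;
\item $\chi_0\ge0$ is supported in $\{|x|<7A\}$ and equals $1$ for $|x|\le6A$;
\item $V_0\ge0$ vanishes exactly for $|x|\le5A$.
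\end{itemize}
Set
\[
b=\Big(\sum_{k\in\Z}\zeta(\theta-k)v_{1,k}(\ell_kx),\,1\Big),\qquad
V=V_0(x)+\chi_0(x)\sum_{k\in\Z}\zeta_0(\theta-k)U_{1,k}(\ell_kx).
\]
These are smooth on the torus. The flow of $b$ takes $(x,k)$ to $(S_{1,k}x,k+1)$, and $x$ moves along a segment.

Let $\mathcal W$ be the set of finite sums $w=\sum_n\nu(a^n)/M_{n+1}$ with $a^n\in\D_n$. Define $x^n(w)=0$ for large $n$ and $x^n(w)=W_{n,0}(a^n,x^{n+1}(w))$. These points are admissible, since $|x^n(w)|\le1$. Set $X(w)=(x^1(w),0)$.

\smallskip
\emph{Step 2. Proof of \eqref{up}.} Write $w'=w\pm d$ modulo $1$, and take $n$ so large that $M_nw$ and $M_nw'$ are integers. The point $\pm4A\one$ is fixed by all the $S_{n,k}$ and belongs to all the $\B_k$. Staying there for $M_nd$ blocks gives an exact orbit of level $n$. Its shift is $\pm M_nd$. Only the tests contribute to its cost, which is at most $5\lambda_nM_nd=5\kappa_nd$.

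By Lemma \ref{sim}, this orbit is simulated by the exact orbit of level $n-1$ starting at $W_{n-1,0}(a^{n-1},\pm4A\one)$. The new orbit satisfies $|z_k|\le5A$ and $z_k\in\B_k$. Its blocks end in $Z_{n-1}$, so its own tests cost nothing, and it has the same cost. We repeat this down to level $1$. By \eqref{carry}, the final digits are those of $w'$.

We obtain an orbit of $b$ of duration $P^nM_nd$ and action at most $5\kappa_nd$. As $n\to\infty$, its endpoints tend to $X(w)$ and $X(w')$. Since $L\ge0$, this shows that $c=0$. It also proves \eqref{up}, because the $h_t$ are equi-Lipschitz.

\smallskip
\emph{Step 3. From curves to chains.} Let $\Gamma=(x,\theta)$ be a curve from $X(w)$ to $X(w')$ of duration $t\ge1$ and action $\mathcal E$. To prove \eqref{low}, we may assume that $\mathcal E$ is below a small constant. Then $|x|\le6A$ throughout, since crossing the region $\frac{11}2A\le|x|\le6A$ costs a fixed positive action.

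Lift $\theta$ so that it starts at $0$. It ends at some $k_1\in P\Z$, and
\[
|\theta(s')-\theta(s)-(s'-s)|\le C\sqrt{\mathcal E|s'-s|}.
\]
Hence $0<k_1\le2t$. Choose times $s_k$ with $\theta(s_k)=k$, $s_0=0$ and $s_{k_1}=t$. Then $\frac12\le s_{k+1}-s_k\le2$. Let $z_k=x(s_k)$, and let $\mathcal E_k$ be the action on $[s_k,s_{k+1}]$. Gronwall's lemma gives $|z_{k+1}-S_{1,k}z_k|^2\le C\mathcal E_k$. On $[s_k,s_k+\frac1{10}]$ we have $|\theta-k|\le\frac18$ and $|x-z_k|^2\le C\mathcal E_k$. Since $\sqrt{U_{1,k}}$ is Lipschitz, it follows that $U_{1,k}(\ell_kz_k)\le C\mathcal E_k$. So $\mathbf z$ is a $1$-chain from $x^1(w)$ to $x^1(w')$, with cost $J\le C\mathcal E$ and with fewer than $P^l$ steps, where $l=\lceil t\rceil$.

\smallskip
\emph{Step 4. Proof of \eqref{low}.} Let $n=n(d)\ge2$ be the least integer with $M_nd\ge18$. If $J\ge c_*\lambda_{n-1}$, then $J\ge c_*\kappa_{n-1}d/18$ and we are done.

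Otherwise we can apply Lemma \ref{ren} $(ii)$ at the levels $1,\dots,n-1$, since all the blocks met are good. At each level the last point has phase $0$, so the new chain again consists of whole blocks. We obtain an $n$-chain of cost at most $J$. By \eqref{shift}, its shift is congruent to $\lfloor M_nw'\rfloor-\lfloor M_nw\rfloor$ modulo $M_n$, so its absolute value is at least $M_nd-1$. Lemma \ref{ren} $(iii)$ gives
\[
\frac{M_nd}2\le M_nd-9\le\frac{8M_n}{c_*\kappa_{n+l}}J,
\]
and \eqref{low} follows.
\end{proof}

\section{Proof of Theorem \ref{systems}}\label{ssys}

\begin{proof}
\emph{Step 1. The data.} We may assume $N=1$. By \eqref{coup} and the Perron-Frobenius theorem, the range of $D$ is the orthogonal complement of a vector $\Lambda$ with positive entries of sum $1$; see \cite{CLLN}. Let $e_1=0$, $e_i=1$ for $i\ge2$, and $\bar e=1-\Lambda_1\in(0,1)$. We can solve
\[
\sum_jd_{ij}a_j=e_i-\bar e,\qquad i=1,\dots,m,
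\]
and, after subtracting a constant, assume that all $a_i\le0$.

Choose disjoint open intervals $I_k\subset(0,1)$, $k\ge1$, and smooth functions $g_k\ge0$ with $\{g_k>0\}=I_k$ and $\|g_k\|_{C^{k+1}}\le2^{-k}$. Take them so small that $|2a_ig_k''|\le\bar e/2$ for all $i$. Let $x_k$ be a maximum point of $g_k$. For $\e_k\in(0,1]$ to be chosen, set
\begin{equation}\label{bumps}
g=\sum_kg_k,\qquad \tilde g=\sum_k\e_kg_k .
\end{equation}
We take $u_{0i}=g$ and
\[
H_1=\tfrac12p^2-\tilde g(x)p,\qquad H_i=\tfrac12p^2-g'(x)p\quad(i\ge2).
\]
Constants are solutions, so $c=0$ and $u_i\ge0$.

\smallskip
\emph{Step 2. The limit $v=u_\infty$ is zero.} If $g(x_0)=0$, then $g\le C\sin^2\pi(x-x_0)$ and $|g'|+\tilde g\le C|\sin\pi(x-x_0)|$. So $Ce^{Ct}\sin^2\pi(x-x_0)$, in each component, is a supersolution for $C$ large. By comparison, $v_i(x_0)=0$.

Suppose that $M=\max_{i,x}v_i(x)>0$. At a point $\bar x$ where $v_i=M$, the subsolution inequality gives $\sum_jd_{ij}(v_j(\bar x)-M)\le0$. All the terms are nonnegative, so irreducibility yields $v_j(\bar x)=M$ for every $j$. Moreover $\bar x$ lies in some $I_k$. The function $v_1$ is Lipschitz, and the first equation gives
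\[
\tilde g\,(M-v_1)'\le d_{11}(M-v_1)\qquad\text{a.e.}
\]
As $\tilde g>0$ in $I_k$, Gronwall's lemma shows that $v_1=M$ from $\bar x$ to the right endpoint of $I_k$. But $v_1=0$ at that endpoint, a contradiction.

\smallskip
\emph{Step 3. A lower bound.} Let $\kappa=\bar e/4$ and $w_i=\kappa(g_k+a_i(g_k')^2)\le g$. Then $w_i'=\kappa g_k'(1+2a_ig_k'')$, and
\[
\tfrac12(w_i')^2-e_ig'w_i'+\sum_jd_{ij}w_j
=\kappa(g_k')^2\Big[\frac\kappa2(1+2a_ig_k'')^2-2e_ia_ig_k''-\bar e\Big]\le0 .
\]
Also $|\tilde gw_1'|\le\e_k$. Hence $(w_i-\e_kt)_i$ is a subsolution of \eqref{sys}, and
\[
E^+(t)\ge u_1(x_k,t)\ge\kappa g(x_k)-\e_kt\qquad\text{for all }k,t.
\]
Choose $t_k\uparrow\infty$, $t_k\ge1$, with $\omega(t_k)\le\kappa g(x_k)/2$, and then $\e_k=\kappa g(x_k)/(2t_{k+1})$. We obtain $E^+\ge\omega$ on each $[t_k,t_{k+1}]$.
\end{proof}

\section{Proofs of Proposition \ref{below} and Corollary \ref{stat}}\label{slast}

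\begin{proof}[Proof of Proposition \ref{below}]
All components are equal, so we may assume $m=N=1$. With the notation \eqref{bumps}, let $V=\frac12(g')^2+\tilde g$. Then $c=0$ and $\mathcal A=\{V=0\}=\{g=0\}$. We have $L\ge0$ and $L(x,v)\ge g'(x)v$. So Proposition \ref{kam} $(ii)$ and $(iii)$ give $u_\infty\ge g$. Resting at $x_k$ gives $u(x_k,t)\le\e_kt$. Thus $E^-(t)\ge g(x_k)-\e_kt$, and we choose $\e_k$ as at the end of Section \ref{ssys}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stat}]
$(i)$ Let $c=0$. We have $w(y)-w(x)\le\phi_\e(x,y)$. The function $\tilde w=\min_x\{w(x)+\phi_0(x,\cdot)\}$ satisfies $\tilde w(y)-\tilde w(x)\le\phi_0(x,y)$, so it is a subsolution of $H(x,D\tilde w)=0$. By \eqref{holder}, $w-C\e^\beta\le\tilde w\le w$.

$(ii)$ Take $\kappa_n=1$ in Proposition \ref{circle}. Then $d/C\le h(X(w),X(w'))\le5d$. Letting $w'\to w$ in the triangle inequality shows that $X(w)\in\mathcal A$. So $X$ induces a bi-Lipschitz map from $\mathcal W$ into the Mather quotient. By density it extends to $\R/\Z$.
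\end{proof}

\end{document}
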